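\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathscr M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\res}{res}
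\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Admissible Masses in Geronimus Perturbations]{Admissible Masses in Geronimus Perturbations\\ for Mixed Multiple Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Geronimus perturbation of a $q\times p$ matrix of measures depends on free masses. Ma\~nas and Rojas showed that the perturbed mixed multiple orthogonality exists exactly when a sequence of $\tau$-determinants, which contain these masses, has no zero term. Here it is decided whether the masses can be chosen so that this happens. For arbitrary regular matrix polynomials acting on both sides, the largest rank of each perturbed moment matrix is given by a min--max formula in which no mass occurs. The perturbations that yield orthogonality for every quasi-definite matrix of measures, and then for almost all masses, are classified by a degree inequality. For the matrix polynomials $R$ of Ma\~nas and Rojas it reads $\deg\det R\le(p+q)\deg\gcd R$. For positive systems, all real perturbations in that class with spectrum outside the interval of orthogonality have admissible masses if and only if $p\le q+1$. The Jacobi--Pi\~neiro weights illustrate both alternatives.
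\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple orthogonal polynomials come from Hermite--Pad\'e approximation \cite{NS}. In their mixed form, rows of $q$ polynomials are paired with columns of $p$ polynomials through a rectangular matrix of measures \cite{SV,DK}. On the step line they exist precisely when the moment matrix has a Gauss--Borel factorization \cite{AFM}.

The transformation of Geronimus \cite{Ger} divides a measure by $x-t$ and adds a free mass at $t$; see \cite{Zhe,DGM} for its iterations. For a single quasi-definite measure, each Hankel determinant rules out at most one value of the mass. Orthogonality therefore survives for all masses outside a countable set.

Matrix versions were developed in \cite{AAGMM}. For mixed multiple orthogonality, Ma\~nas and Rojas \cite{MR} studied the equation $\check\mu R=\mu$ and its left analogue. Their matrix polynomial $R$ has leading coefficients of a prescribed shape, and its spectrum avoids the support of $\mu$. They obtained Christoffel formulas and proved that the perturbed orthogonality exists if and only if certain determinants $\tau_n$ are all nonzero. Rational perturbations were treated by Kozhan and Vaktn\"as \cite{KV}, for arbitrary multi-indices and componentwise factors, and by Ma\~nas and Rojas \cite{MRU} on the step line. The most general determinant criterion we know is that of Ma\~nas \cite{Man}, which allows independent rational matrix factors on both sides.

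These criteria test one given choice of masses. They do not say whether any choice passes the test. With several components this is a real question, because $\tau_n$ can vanish identically as a polynomial in the masses, even for classical weights.

In this paper we answer that question for the bilateral equation $L\check\mu R=\mu$. The matrix polynomials $L$ and $R$ are regular, and otherwise arbitrary. There are three results.
\begin{enumerate}[(1)]
\item Theorem \ref{T:minmax} computes the largest rank of each truncated moment matrix of $\check\mu$ from data in which the masses do not appear. This gives a necessary and sufficient condition for the existence of admissible masses, that is, masses for which the perturbed orthogonality exists. When it holds, almost all masses are admissible.
\item One would like the hypothesis $\tau_n\ne0$ to hold automatically for almost all masses, whatever the quasi-definite $\mu$. This is false in general, and Theorem \ref{T:universal} determines all pairs $(L,R)$ for which it is true. In the class of \cite{MR} the condition is
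\[
\deg\det R\le(p+q)\deg\gcd R,
\]
where $\gcd R$ is the greatest common divisor of the entries of $R$.
\item For AT systems, Angelesco systems and positive definite matrices of measures, Theorem \ref{T:positive} gives admissible masses for real $R$ in the class of \cite{MR}, with spectrum outside the interval of orthogonality and geometric multiplicities at most $q$. The bound $q$ is sharp for every $\mu$.
\end{enumerate}

Some of the tools have classical sources. When the masses carry no derivatives they perturb the moment matrix by independent terms of rank one. The min--max formula then belongs to the circle of the theorems of Rado and Lov\'asz \cite{Rado,Lov} and of maximum rank completion \cite{CJRW,Gee}. Masses with derivatives need Lemma \ref{L:polya}, which is modelled on P\'olya's condition in Birkhoff interpolation \cite{LJR}. The comparison of indices with invariant factors in Lemma \ref{L:sub} is of the kind used in Rosenbrock's theorem \cite{Ros}. These lemmas are proved below.

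\subsection{Mixed Multiple Orthogonality on the Step Line}

Let $\mu=(\mu_{b,a})$ be a $q\times p$ matrix of linear functionals on $\C[x]$, for instance a matrix of measures with finite moments. Put $U=\C[x]^{1\times q}$, $V=\C[x]^{p\times1}$ and
\[
\langle P,Q\rangle_\mu=\sum_{b=1}^q\sum_{a=1}^p\mu_{b,a}[P_bQ_a],\qquad P\in U,\quad Q\in V.
\]
Products with matrix polynomials are defined by $\langle P,Q\rangle_{L\mu R}=\langle PL,RQ\rangle_\mu$.

Let $\K=\C((x^{-1}))$ be the field of formal Laurent series at infinity; it contains $\C(x)$. The monomial rows and columns are numbered along the step line:
\[
u_{qk+b-1}=x^ke_b^\top,\qquad v_{pk+a-1}=x^ke_a,\qquad k\in\Z.
\]
The \emph{step-line degree} $\Deg$ of a row in $\K^{1\times q}$, or of a column in $\K^{p\times1}$, is the largest index of a monomial occurring in it, with $\Deg0=-\infty$. For a scalar $f$ we have
\[
\Deg(fP)=\Deg P+q\deg f,\qquad \Deg(fQ)=\Deg Q+p\deg f.
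\]
Let $U_n\subset U$ and $V_n\subset V$ be the subspaces defined by $\Deg<n$. They are zero for $n\le0$.

We write $\M_n(\mu)=(\langle u_i,v_j\rangle_\mu)_{i,j=0}^{n-1}$, and call $\mu$ \emph{quasi-definite} if all these matrices are invertible. This is what existence of the orthogonality means in \cite{MR}.

\subsection{Smith Forms and the Masses of the Perturbation}

Let $L$ and $R$ be $q\times q$ and $p\times p$ matrix polynomials with nonzero determinants, of degrees $M_L$ and $M_R$. Their Smith forms \cite{GLR} are
\[
L=E_L\diag(l_1,\dots,l_q)E_L',\qquad R=E_R\diag(r_1,\dots,r_p)E_R'.
\]
The outer factors are unimodular, and the invariant factors $l_1\mid\dots\mid l_q$ and $r_1\mid\dots\mid r_p$ are monic. Thus $l_1=\gcd L$ and $r_1=\gcd R$. We put
\[
\delta_L=\deg l_1,\qquad\delta_R=\deg r_1,\qquad \tilde P=P(E_L')^{-1},\qquad\tilde Q=E_R^{-1}Q.
\]
For rational functions, $f\mid g$ means that $g/f$ is a polynomial. Their $\gcd$ and $\lcm$ are the monic rational functions whose order at each point of $\C$ is the minimum and the maximum of the given orders.

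\begin{Definition}
A Geronimus perturbation of $\mu$ is a solution $\check\mu$ of $L\check\mu R=\mu$.
\end{Definition}

\begin{Proposition}\label{P:masses}
The Geronimus perturbations form a nonempty affine space of dimension $pM_L+qM_R$. If $\check\mu_0$ is one of them, all of them are given by
\begin{equation}\label{eq:masses}
\langle P,Q\rangle_{\check\mu}=\langle P,Q\rangle_{\check\mu_0}+\sum_{b,a}\theta_{b,a}[\tilde P_b\tilde Q_a],
\end{equation}
where $\theta_{b,a}$ is an arbitrary linear functional on $\C[x]/(l_br_a)$.
\end{Proposition}

\begin{proof}
For $\mu'=E_L'\check\mu E_R$ the equation reads $l_br_a\mu'_{b,a}=(E_L^{-1}\mu(E_R')^{-1})_{b,a}$. This prescribes $\mu'_{b,a}$ on the ideal $(l_br_a)$ and imposes nothing else. Moreover $\langle P,Q\rangle_{\check\mu}=\langle\tilde P,\tilde Q\rangle_{\mu'}$.
\end{proof}

The $\theta_{b,a}$ are the \emph{masses}. They are combinations of Dirac deltas and their derivatives at the eigenvalues. We call the masses \emph{admissible} if $\check\mu$ is quasi-definite.

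The right perturbations of \cite{MR} have $L=I_q$. Condition (C1) of that paper, on the two leading coefficients of $R$, amounts to
\begin{equation}\tag{C}\label{C}
\Deg(RQ)=\Deg Q+M_R\qquad\text{for all }Q\in V\setminus\{0\}.
\end{equation}
In that setting the existence theorem of \cite{MR} says that the masses are admissible if and only if $\tau_n\neq0$ for all $n\ge0$. Our proofs do not use it.

Left and right are exchanged by \emph{transposition}, which replaces $(\mu,L,R,q,p)$ with $(\mu^\top,R^\top,L^\top,p,q)$.

\subsection{Birkhoff Factorization}

The degree $\deg$ of a vector over $\K$ is the largest degree of its entries. We write $y_+=\max(y,0)$. The first lemma is classical.

\begin{Lemma}\label{L:birkhoff}
Every $\Phi\in GL_m(\K)$ factors as $\Phi=G\diag(x^{-w_1},\dots,x^{-w_m})H$, with $G$ a unimodular matrix polynomial, $H\in GL_m(\C[[x^{-1}]])$ and integer indices $w_i$. We have $\sum_iw_i=-\deg\det\Phi$, and for $j\in\Z$,
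\[
\dim\{z\in\C[x]^{1\times m}:\deg(z\Phi)<-j\}=\sum_i(w_i-j)_+.
\]
\end{Lemma}

\begin{proof}
The sum of the row degrees of $G^{-1}\Phi$ is at least $\deg\det\Phi$. Choose $G$ that minimizes it. If the leading coefficient vectors of the rows were dependent, a row of largest degree in the relation could be lowered by adding polynomial multiples of the others. So they are independent, which gives the factorization. Multiplication by $H$ preserves degrees. Hence $\deg(z\Phi)<-j$ means that $\deg(zG)_i<w_i-j$ for each $i$.
\end{proof}

\begin{Lemma}\label{L:sub}
Let $\Phi$ be as above. Let $X=\diag(f_1,\dots,f_m)E$, where $E$ is unimodular and $f_1\mid\dots\mid f_m$ are nonzero rational functions. Then there is a set $I\subset\{1,\dots,m\}$ such that
\[
\dim\{z\in\C[x]^{1\times m}X:\deg(z\Phi)<0\}\le\sum_{i\in I}w_i-\sum_{i=1}^{|I|}\deg f_i.
\]
\end{Lemma}

\begin{proof}
Factor $X\Phi=G'\diag(x^{-w_i'})H'$ and let $J=\{i:w_i'>0\}$. The dimension in question is $\sum_{J}w_i'$. The matrix $Y=(G')^{-1}XG$ satisfies
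\[
Y\diag(x^{-w_i})=\diag(x^{-w_i'})H'H^{-1}.
\]
Choose $I$ with $|I|=|J|$ such that the minor $Y_{J,I}$ is nonzero. The identity gives $\deg Y_{J,I}-\sum_Iw_i\le-\sum_Jw_i'$. By the Cauchy--Binet formula, $Y_{J,I}$ is a polynomial multiple of $f_1\cdots f_{|I|}$, and the claim follows.
\end{proof}

\section{The Largest Rank of the Perturbed Moment Matrix}

We first treat one mass, with derivatives of any order, and then add the masses one at a time. Nothing is assumed about $\mu$ in this section.

\subsection{A Single Mass of Arbitrary Order}

\begin{Definition}
Let $\omega$ be a bilinear form on finite-dimensional spaces $\cU\times\cV$. For subspaces $A\subset\cU$ and $B\subset\cV$ put
\[
h_\omega(A,B)=\codim A+\codim B+\rank\omega|_{A\times B}.
\]
\end{Definition}

Deleting a row or a column lowers the rank of a matrix by at most one. Hence $h_\omega(A,B)$ does not increase when $A$ or $B$ is enlarged. In particular,
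\begin{equation}\label{eq:easy}
\rank\omega\le h_\omega(A,B).
\end{equation}

\begin{Lemma}\label{L:polya}
Let $\cA=\C[x]/(x^\kappa)$, let $W$ be a finite-dimensional space, and let $\iota=(\iota_0,\iota_1):W\to\cA^2$ be linear. Put
\[
W_s=\iota^{-1}(x^s\cA^2),\qquad d=\max_{0\le s\le\kappa}(\dim W_s-\kappa+s).
\]
There are $c_0,c_1\in\cA$, with $c_1$ invertible, such that $\dim\ker(c_0\iota_0+c_1\iota_1)\le d$.
\end{Lemma}

\begin{proof}
Dividing $W$ by $\ker\iota$ lowers both sides by the same amount, so we may assume $W\subset\cA^2$. Give the index $2a+e$ to the coefficient of $x^a$ in the component $e\in\{0,1\}$. Choose a basis $y^{(0)},\dots,y^{(D-1)}$ of $W$ whose lowest nonzero coefficients have indices $\nu_0<\dots<\nu_{D-1}$.

Put $r=D-d$, so that $0\le r\le\kappa$, and put $m_i=\kappa-r+i$ for $0\le i<r$. With $a_i=\lfloor\nu_i/2\rfloor$, the vectors $y^{(i)},\dots,y^{(D-1)}$ lie in $W_{a_i}$. Hence $D-i-\kappa+a_i\le d$, that is, $a_i\le m_i$.

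For a parameter $\varepsilon\ne0$ let
\[
c_e=\sum_{j=0}^{\kappa-1}\varepsilon^{(2\kappa+e-2j)^2}x^j.
\]
If $y\in\cA^2$ has coefficients $y_\nu$, the coefficient of $x^m$ in its image is
\[
\sum_{\lfloor\nu/2\rfloor\le m}y_\nu\,\varepsilon^{(2\kappa+\nu-2m)^2}.
\]
For $y=y^{(i)}$ and $m=m_j$ its order in $\varepsilon$ is at least $(2\kappa+\nu_i-2m_j)^2$. Equality holds for $j=i$, because $a_i\le m_i$.

The sequences $(\nu_i)$ and $(m_j)$ are strictly increasing. So the identity is the only permutation $\pi$ that minimizes $\sum_{i<r}(2\kappa+\nu_i-2m_{\pi(i)})^2$. The $r\times r$ determinant of these coefficients is therefore a nonzero polynomial in $\varepsilon$. For a suitable $\varepsilon$ the map has rank at least $D-d$.
\end{proof}

\begin{Proposition}\label{P:one}
Let $\cA=\C[x]/((x-t)^\kappa)$, and let $\alpha:\cU\to\cA$ and $\beta:\cV\to\cA$ be linear. Put $A_s=\alpha^{-1}((x-t)^s\cA)$ and $B_s=\beta^{-1}((x-t)^s\cA)$. For every bilinear form $\omega$ there are $\theta\in\cA^*$ and $s\in\{0,\dots,\kappa\}$ such that the form
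\[
\omega(P,Q)+\theta[\alpha(P)\beta(Q)]
\]
has rank at least $h_\omega(A_s,B_{\kappa-s})$.
\end{Proposition}

\begin{proof}
We may take $t=0$. Let $[y,y']$ be the coefficient of $x^{\kappa-1}$ in $yy'$. This pairing on $\cA$ is nondegenerate, and the orthogonal complement of $x^s\cA$ is $x^{\kappa-s}\cA$. Apply Lemma \ref{L:polya} to
\[
W=\{(P,y)\in\cU\times\cA:\ \omega(P,Q)+[y,\beta(Q)]=0\text{ for all }Q\in\cV\},\qquad\iota(P,y)=(\alpha(P),y).
\]
The kernel of $c_0\iota_0+c_1\iota_1$ is given by $y=\xi\alpha(P)$, with $\xi=-c_0/c_1$. It is thus isomorphic to the left kernel of the perturbed form with $\theta=[\xi,\cdot\,]$.

The map $x^s\cA\to\cV^*$, $y\mapsto[y,\beta(\cdot)]$, has as image the annihilator of $B_{\kappa-s}$. Its kernel has dimension $\kappa-s-\codim B_{\kappa-s}$. A vector $P\in A_s$ occurs in $W_s$ exactly when $\omega(P,B_{\kappa-s})=0$. Therefore
\begin{align*}
\dim W_s-\kappa+s&=\dim A_s-\rank\omega|_{A_s\times B_{\kappa-s}}-\codim B_{\kappa-s}\\
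&=\dim\cU-h_\omega(A_s,B_{\kappa-s}).
\end{align*}
The lemma bounds the dimension of the left kernel by the largest of these numbers.
\end{proof}

\subsection{General Perturbations}

Some blocks of the perturbed pairing do not depend on the masses. They are indexed by scalar rational functions.

\begin{Definition}
For a nonzero $\varphi\in\C(x)$ let
\[
U^\varphi=U\cap\varphi\,UL,\qquad V^\varphi=V\cap\varphi^{-1}RV.
\]
Let $\mathcal D$ be the finite set of quotients $g/g'$ of monic polynomials with $g\mid r_p$ and $g'\mid l_q$.
\end{Definition}

In the Smith coordinates,
\begin{equation}\label{eq:smithblocks}
U^\varphi=\{P\in U:\varphi l_b\mid\tilde P_b\text{ for all }b\},\qquad
V^\varphi=\{Q\in V:(r_a/\varphi)\mid\tilde Q_a\text{ for all }a\}.
\end{equation}
If $P=\varphi P'L\in U^\varphi$ and $Q=\varphi^{-1}RQ'\in V^\varphi$, then $P_bQ_a=(P'L)_b(RQ')_a$. Hence
\begin{equation}\label{eq:block}
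\langle P,Q\rangle_{\check\mu}=\langle P',Q'\rangle_\mu
\end{equation}
for every Geronimus perturbation $\check\mu$.

\begin{Definition}
For finite-dimensional subspaces $\cU\subset U$ and $\cV\subset V$ put
\[
h(\varphi)=h_\omega(\cU\cap U^\varphi,\cV\cap V^\varphi),
\]
where $\omega$ is the pairing of $\check\mu$ on $\cU\times\cV$. For $\cU=U_n$ and $\cV=V_n$ we write $h_n(\varphi)$.
\end{Definition}

By \eqref{eq:block}, the number $h(\varphi)$ is computed from $L$, $R$ and finitely many moments of $\mu$.

\begin{Theorem}\label{T:minmax}
For every $\mu$, all regular $L$ and $R$, and all finite-dimensional $\cU\subset U$ and $\cV\subset V$,
\[
\max_{L\check\mu R=\mu}\ \rank\langle\cdot,\cdot\rangle_{\check\mu}\big|_{\cU\times\cV}=\min_{\varphi\in\mathcal D}h(\varphi).
\]
\end{Theorem}

\begin{proof}
The inequality $\le$ is \eqref{eq:easy}. For the converse, let $\omega$ be the pairing of $\check\mu_0$. By the Chinese remainder theorem, the sum in \eqref{eq:masses} splits into independent terms of the type considered in Proposition \ref{P:one}. There is one term for each pair $(b,a)$ and each zero of $l_br_a$. Number them $1,\dots,K$, and denote their data by $\kappa_k$, $A^k_s$ and $B^k_s$. We claim that for some masses and some exponents $s_k$ the rank is at least
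\[
h_\omega(A,B),\qquad\text{where}\quad A=\bigcap_kA^k_{s_k},\quad B=\bigcap_kB^k_{\kappa_k-s_k}.
\]

We use induction on $K$, for all spaces $\cU,\cV$ at once. The case $K=0$ is trivial. Maximal rank is a nonempty Zariski open condition. So we can choose the first $K-1$ masses in such a way that the resulting form $\omega'$ has the largest possible rank on each of the finitely many blocks $A^K_s\times B^K_{\kappa_K-s}$. Proposition \ref{P:one} then gives a last mass and an $s$ for which the total rank is at least $h_{\omega'}(A^K_s,B^K_{\kappa_K-s})$. Apply the induction hypothesis to this block. Codimensions add, and the claim follows.

The exponents $s_k$ define monic factorizations $l_br_a=f_{b,a}g_{b,a}$. The space $A$ is given by the conditions $f_{b,a}\mid\tilde P_b$, and $B$ by the conditions $g_{b,a}\mid\tilde Q_a$. Put
\[
f_b=\lcm_af_{b,a},\qquad\varphi=\gcd\nolimits_b(f_b/l_b).
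\]
Then $l_q^{-1}\mid\varphi\mid r_p$, so $\varphi\in\mathcal D$. Since $\varphi l_b\mid f_b$, we have $A\subset U^\varphi$ by \eqref{eq:smithblocks}. At any point of $\C$, choose $b$ with $\ord\varphi=\ord(f_b/l_b)$. Then
\[
\ord g_{b,a}\ge\ord(l_br_a/f_b)=\ord(r_a/\varphi)\qquad\text{for all }a.
\]
Hence $B\subset V^\varphi$. Enlarging $A$ and $B$ gives $h_\omega(A,B)\ge h(\varphi)$.
\end{proof}

\begin{Corollary}\label{C:dichotomy}
Admissible masses exist if and only if
\[
h_n(\varphi)\ge n\qquad\text{for all }n\ge1\text{ and all }\varphi\in\mathcal D.
\]
In that case the masses that are not admissible lie in countably many algebraic hypersurfaces, so almost all masses are admissible. If $\mu$, $L$ and $R$ are real, the same is true among real masses.
\end{Corollary}

\begin{proof}
By Theorem \ref{T:minmax}, the inequalities at level $n$ hold exactly when $\det\M_n(\check\mu)$ is a nonzero polynomial in the masses. The zero sets of countably many nonzero polynomials have measure zero. For real data the real solutions form a real form of the affine space, and a nonzero polynomial does not vanish identically on it.
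\end{proof}

\begin{Remark}
Since $\cU$ and $\cV$ are arbitrary, Theorem \ref{T:minmax} applies to all multi-indices. Since $\mu$ is arbitrary, it may be replaced by $L_C\mu R_C$ for matrix polynomials $L_C,R_C$. This covers the rational perturbations $L\check\mu R=L_C\mu R_C$ on the line.

In Corollary \ref{C:dichotomy}, ``almost all'' cannot be replaced by ``all''. If $L=I_q$ and $R$ satisfies \eqref{C} with $M_R>0$, then $v_0\notin RV$, and the masses can make $\M_1(\check\mu)$ vanish.
\end{Remark}

\section{On the Existence of Perturbed Orthogonality for Every Matrix of Measures}

We now determine when the inequalities of Corollary \ref{C:dichotomy} follow from the quasi-definiteness of $\mu$ alone. The relevant condition is that, for all nonzero $P\in U$ and $Q\in V$ with $\Deg P=\Deg Q$,
\begin{equation}\tag{H}\label{H}
-(p+q)\delta_L\le\Deg(RQ)-\Deg(PL)\le(p+q)\delta_R.
\end{equation}
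Transposition exchanges the two inequalities. The right one implies, for Laurent polynomials $P\neq 0$ and $Q$, that
\begin{equation}\label{eq:Hplus}
\Deg Q\le\Deg P\quad\Longrightarrow\quad\Deg(RQ)\le\Deg(PL)+(p+q)\delta_R.
\end{equation}
Indeed, passing to $(x^{pk}P,x^{qk}Q)$ raises all four degrees by $pqk$, so we may assume that $P$ and $Q$ are polynomials. If $\Deg Q<\Deg P=j$, write $Q=(Q+v_j)-v_j$ and apply \eqref{H} to both terms.

\subsection{Sufficiency of the Degree Condition}

Under \eqref{H}, two rank conditions imply all the inequalities at a given level. We do not assume that $\mu$ is quasi-definite, because the next subsection needs this generality.

\begin{Proposition}\label{P:two}
Assume \eqref{H} and fix $n\ge1$. Suppose that, with respect to $\mu$:
\begin{enumerate}[\rm(i)]
\item no nonzero $P\in U$ with $\Deg(PL)<n-q\delta_R$ is orthogonal to all $Q\in V$ with $\Deg(RQ)<n+p\delta_R$;
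\item no nonzero $Q\in V$ with $\Deg(RQ)<n-p\delta_L$ is orthogonal to all $P\in U$ with $\Deg(PL)<n+q\delta_L$.
\end{enumerate}
Then $\M_n(\check\mu)$ is invertible for some Geronimus perturbation $\check\mu$.
\end{Proposition}

\begin{proof}
By Theorem \ref{T:minmax} we must show that $h_n(\varphi)\ge n$ for each $\varphi\in\mathcal D$. This is clear if $U_n\cap U^\varphi$ or $V_n\cap V^\varphi$ is zero, so assume that neither is. Put
\[
\rho_a=\deg\gcd(r_a,\varphi),\qquad\sigma_b=\deg\gcd(l_b,\varphi^{-1}).
\]
By \eqref{eq:smithblocks}, $\dim V/V^\varphi=M_R-\sum_a\rho_a$.

\emph{Step 1: a matrix of Laurent series.} Let $F=\sum_{k\ge0}\mu[x^k]x^{-k-1}$ be the formal Markov--Stieltjes function, and let $\res$ denote the coefficient of $x^{-1}$. Then $\langle P,Q\rangle_\mu=\res(PFQ)$. Through $\res$, the rows in $\K^{1\times p}$ with no polynomial part are identified with the linear functionals on $V$.

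For $r\in\{p,q\}$ let $D_r=\diag(x^{\lceil(n-c+1)/r\rceil})_{c=1}^r$, whose determinant is $x^n$. Define
\[
\Phi=\begin{bmatrix}LD_q^{-1}&FR^{-1}D_p\\0&-R^{-1}D_p\end{bmatrix}.
\]
For a row $z=(P,S)$ and $j\in\Z$, the inequality $\deg(z\Phi)<-j$ is equivalent to
\begin{equation}\label{eq:meaning}
\Deg(PL)<n-qj\quad\text{and}\quad\res\big((PF-S)R^{-1}Q\big)=0\ \text{ whenever }\Deg Q<n+pj,
\end{equation}
where $Q$ ranges over $\K^{p\times1}$. Let $w_1,\dots,w_{p+q}$ be indices of $\Phi$ as in Lemma \ref{L:birkhoff}. Their sum is $M_R-M_L$. We have
\[
\Phi^{-\top}=\begin{bmatrix}L^{-\top}D_q&0\\F^\top L^{-\top}D_q&-R^\top D_p^{-1}\end{bmatrix}.
\]
Up to the order and signs of the block rows and columns, this is the matrix $\Phi$ of the transposed problem. That problem therefore has the indices $-w_i$.

\emph{Step 2: the number $h_n(\varphi)$ as a dimension.} Let $Z$ be the set of rows $(P,S)\in\K^{1\times(q+p)}$ such that
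\[
PL\in U^\varphi,\qquad\res(SR^{-1}Q)=0\quad\text{for all }Q\in V^\varphi.
\]
By \eqref{eq:smithblocks}, these conditions say that the $b$-th entry of $PE_L$ is a polynomial multiple of $\lcm(l_b^{-1},\varphi)$, and that the $a$-th entry of $S(E_R')^{-1}$ is a polynomial multiple of $\gcd(r_a,\varphi)$. Hence $Z=\C[x]^{1\times(p+q)}X$ with $X$ as in Lemma \ref{L:sub}, for the chain
\[
\gcd(r_1,\varphi)\mid\dots\mid\gcd(r_p,\varphi)\mid\lcm(l_q^{-1},\varphi)\mid\dots\mid\lcm(l_1^{-1},\varphi).
\]
The degrees along this chain are $\rho_1,\dots,\rho_p,-\sigma_q,\dots,-\sigma_1$.

Let $e=\dim\{z\in Z:\deg(z\Phi)<0\}$. Change variables to $\check P=PL$ and $\lambda=(PF-S)R^{-1}$. By \eqref{eq:meaning} and \eqref{eq:block}, $e$ is the dimension of the space of pairs $(\check P,\lambda)$ with the following properties: $\check P\in U_n\cap U^\varphi$, and $\lambda$ is a functional on $V$ that vanishes on $V_n$ and equals $\langle\check P,\cdot\rangle_{\check\mu}$ on $V^\varphi$.

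Such a $\lambda$ exists exactly when $\check P$ is orthogonal to $V_n\cap V^\varphi$. It is then determined up to a functional on $V/(V_n+V^\varphi)$. Counting dimensions gives
\[
e=n-h_n(\varphi)+\dim V/V^\varphi.
\]
It remains to prove that $e\le M_R-\sum_a\rho_a$.

\emph{Step 3: bounds on the indices.} We claim that
\begin{equation}\label{eq:upper}
\sum_{i\in I}w_i\le M_R-\sum_{a>|I|}\rho_a\qquad\text{if }|I|\le p.
\end{equation}
Write $\delta=\delta_R$. Let $z=(P,S)$ be a polynomial row with $\deg(z\Phi)<-\delta$. In \eqref{eq:meaning} take $Q=RQ'$, with $Q'\in V$ and $\Deg(RQ')<n+p\delta$. This gives $\langle P,Q'\rangle_\mu=0$, so $P=0$ by (i).

Now \eqref{eq:meaning} shows that $SR^{-1}$ has no polynomial part and vanishes on $V_{p\delta}$. It also vanishes on $RV$. Since $RV\subset r_1V$, we have $V_{p\delta}\cap RV=0$. So these rows $z$ form a space of dimension at most $M_R-p\delta$. By Lemma \ref{L:birkhoff}, $\sum_i(w_i-\delta)_+\le M_R-p\delta$, and consequently
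\[
\sum_{i\in I}w_i\le M_R-(p-|I|)\delta.
\]
If $\deg\varphi\le\delta$, then $\rho_a\le\deg\varphi\le\delta$, and \eqref{eq:upper} follows.

Suppose that $\deg\varphi>\delta$. Take a nonzero element $\varphi P'L$ of $U_n\cap U^\varphi$, with $P'\in U$. Then $\Deg(P'L)<n-q\delta$. By \eqref{eq:Hplus}, $\Deg(Rv_j)<n+p\delta$ for all $j<0$. For $z=(0,S)$ as above, \eqref{eq:meaning} then gives $\res(Sv_j)=0$ for all $j<0$, so $S=0$. Hence $w_i\le\delta$ for all $i$, and
\[
\sum_{i\in I}w_i\le|I|\delta\le\sum_{a\le|I|}\deg r_a\le M_R-\sum_{a>|I|}\rho_a.
\]
This proves \eqref{eq:upper}. Applied to the transposed problem and $\varphi^{-1}$, with (ii) in place of (i), it gives
\begin{equation}\label{eq:lower}
-\sum_{i\in J}w_i\le M_L-\sum_{b>|J|}\sigma_b\qquad\text{if }|J|\le q.
\end{equation}

\emph{Step 4: conclusion.} Let $I$ be given by Lemma \ref{L:sub}. If $|I|\le p$, then by \eqref{eq:upper}
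\[
e\le\sum_{i\in I}w_i-\sum_{a\le|I|}\rho_a\le M_R-\sum_a\rho_a.
\]
If $|I|>p$, let $J$ be the complement of $I$. Then by \eqref{eq:lower}
\[
e\le\Big(M_R-M_L-\sum_{i\in J}w_i\Big)-\sum_a\rho_a+\sum_{b>|J|}\sigma_b\le M_R-\sum_a\rho_a.\qedhere
\]
\end{proof}

\subsection{Necessity of the Degree Condition}

When \eqref{H} fails, we impose finitely many linear conditions on the moments that make one perturbed matrix singular for all masses. The work is to show that these conditions are compatible with quasi-definiteness.

\begin{Proposition}\label{P:necessity}
Suppose that \eqref{H} fails, and let $\Delta$ be a compact interval of positive length. There are an integer $n$ and a quasi-definite $\mu$, given by continuous complex weights on $\Delta$, such that $\M_n(\check\mu)$ is singular for every Geronimus perturbation $\check\mu$.
\end{Proposition}

\begin{proof}
After a transposition we may assume that there are nonzero $P_*\in U$ and $Q_*\in V$ with
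\[
\Deg P_*=\Deg Q_*,\qquad\Deg(RQ_*)-\Deg(P_*L)>(p+q)\delta_R.
\]
Write $P_*=g_0P_0$, where $g_0$ is a scalar polynomial and the entries of $P_0$ are coprime. Let $N=\Deg P_0$. Write $R=r_1R_0$ and $r_p=r_1\psi$. Then $\hat R=r_pR^{-1}=\psi R_0^{-1}$ is a matrix polynomial.

For a large integer $k$ put
\[
\gamma=pk+\deg g_0-\deg\psi,\quad P_1=x^\gamma\psi P_0,\quad Q_1=x^{qk}Q_*,\quad n=\Deg(r_1P_1L)+1.
\]
Below, $O(1)$ denotes a quantity bounded independently of $k$. We have
\begin{equation}\label{eq:degs}
\Deg P_1=\Deg Q_1,\qquad\Deg(R_0Q_1)\ge n,\qquad n=q\gamma+O(1).
\end{equation}

\emph{Step 1: the obstruction.} Let $\cN$ be the linear space of all $q\times p$ matrices of functionals $\nu$ such that $\langle P_0,\hat RQ\rangle_\nu=0$ for all $Q\in V_n$. If $x^\gamma\mu\in\cN$, then for every $\check\mu$ and every $Q\in V_n$,
\[
\langle r_1P_1L,Q\rangle_{\check\mu}=\langle x^\gamma P_0L,R\hat RQ\rangle_{\check\mu}=\langle x^\gamma P_0,\hat RQ\rangle_\mu=0.
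\]
Since $0\ne r_1P_1L\in U_n$, the matrix $\M_n(\check\mu)$ is singular.

We shall prove that, for each $j\ge1$, each of the following holds for some $\nu\in\cN$:
\[
(\mathrm a_j)\ \ \nu\text{ has rank $j$ on }U_{j+p\gamma}\times V_j;\qquad
(\mathrm b_j)\ \ \nu\text{ has rank $j$ on }U_j\times V_{j+q\gamma}.
\]

\emph{Step 2: raising the rank with a free moment.} Call $pi+qj$ the \emph{height} of the moment $\langle u_i,v_j\rangle_\nu$. It has the same value at all positions $(i,j)$ where that moment occurs. The equations of $\cN$ involve only moments of height at most
\[
\varpi=pN+q\max_{Q\in V_n}\Deg(\hat RQ).
\]
By \eqref{eq:degs}, $\varpi<q^2\gamma+C$ for a positive integer $C$ independent of $k$.

If $pi+qj>\varpi$, the moment at $(i,j)$ can be changed freely within $\cN$. In the block $U_{i+1}\times V_{j+1}$ it occurs only in the corner, because the other entries have smaller height. Bordering a nonzero minor shows the following: if rank $r$ is attained in $\cN$ on $U_i\times V_j$, then rank at least $r+1$ is attained on $U_{i+1}\times V_{j+1}$.

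For $j\ge C$ the position $(j,j+q\gamma)$ has height $(p+q)j+q^2\gamma>\varpi$. So it suffices to prove $(\mathrm b_j)$ for $j\le C$.

For $j\ge N+(q-1)p\gamma$ the position $(j+p\gamma,j)$ has height at least
\[
(p+q)N+pq(p+q-1)\gamma.
\]
If $p\ge2$, this exceeds $\varpi$ for large $k$. If $p=1$, then $R_0$ and $\hat R$ are constant, and \eqref{eq:degs} gives $n\le q\gamma+N$. Hence $\varpi\le N+q(q\gamma+N-1)$, which is again smaller. So it suffices to prove $(\mathrm a_j)$ for $j\le N+(q-1)p\gamma$.

\emph{Step 3: raising the rank with a point mass.} Let $\lambda$ be a functional on $V$ that vanishes on $\hat RV_n$. Consider all $\nu$ with $\langle P_0,\cdot\rangle_\nu=\lambda$. They belong to $\cN$. They exist: take a polynomial column $c_0$ with $P_0c_0=1$ and put $\langle P,Q\rangle_\nu=\lambda((Pc_0)Q)$.

Choose one of largest rank on a given block $U_i\times V_j$. We claim that either its right kernel on this block is zero, or its left kernel is contained in $\C[x]P_0$.

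Suppose instead that $Q\ne0$ is in the right kernel and that $P\notin\C[x]P_0$ is in the left kernel. As the entries of $P_0$ are coprime, $P\notin\C(x)P_0$. So there is a polynomial column $c$ with $P_0c=0$ and $Pc\ne0$. Choose a point $t$ and a constant row $c'$ with $P(t)c(t)\ne0$ and $c'Q(t)\ne0$. Add to $\nu$ the point mass $c(t)c'$ at $t$. This does not change $\lambda$. It adds a form of rank one whose two factors do not vanish on $P$ and $Q$, so the rank increases. This contradiction proves the claim.

\emph{Step 4: proof of $(\mathrm a_j)$ for $j\le N+(q-1)p\gamma$.} Use Step 3 with $\lambda=0$. If the rank were less than $j$, the right kernel would be nonzero and the left kernel would have dimension greater than $p\gamma$. But $\C[x]P_0\cap U_{j+p\gamma}$ has dimension at most $p\gamma$, since $j+p\gamma\le N+qp\gamma$.

\emph{Step 5: proof of $(\mathrm b_j)$ for $j\le C$.} The right kernel is nonzero on this block. By Step 3, it suffices to find a $\lambda$ vanishing on $\hat RV_n$ with the following property: for every nonzero polynomial $g$ with $gP_0\in U_j$, there is $Q\in V_{j+q\gamma}$ with $\lambda(gQ)\neq0$. Note that $\deg g=O(1)$.

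For a Laurent column $Y$, let $\chi(Y)$ be its coefficient at the monomial of index $\Deg(R_0Q_1)$. Then $\chi(R_0Q_1)\ne0$, and by \eqref{eq:degs} we have $\chi(Y)=0$ whenever $\Deg Y<n$. The entries of $R_0$ are coprime, so there is a constant row $S$ with $SR_0(t)\ne0$ at every zero $t$ of $\psi$. Define
\[
\lambda(Q)=\chi(R_0Q/\psi)+\res(SR_0Q/\psi).
\]
For $Q\in V_n$ we get $\lambda(\hat RQ)=\chi(Q)+\res(SQ)=0$, as required.

Suppose that $\psi\nmid g$. Then $SR_0g/\psi$ is not a polynomial. So $Q\mapsto\res(SR_0gQ/\psi)$ is a nonzero functional on $V$, and it vanishes on $\psi V$. It is therefore nonzero at some $Q\in V_{p\deg\psi}$. For large $k$ this $Q$ lies in $V_{j+q\gamma}$, and $\Deg(R_0gQ/\psi)=O(1)<n$. Hence $\lambda(gQ)\ne0$.

Suppose that $g=\psi g'$. Divide componentwise: $Q_1=g'Q+Q_2$ with $\deg Q_2<\deg g'$. For large $k$ we have $\chi(R_0Q_2)=0$, so $\lambda(gQ)=\chi(R_0Q_1)\ne0$. Moreover
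\[
\Deg Q\le\Deg Q_1=q\gamma+\Deg(\psi P_0)\le q\gamma+\Deg(gP_0)<q\gamma+j.
\]
This proves $(\mathrm b_j)$. We now fix a $k$ that is large enough for all the steps.

\emph{Step 6: construction of $\mu$.} Fix $m\ge1$. The conditions $(\mathrm a_{m-p\gamma})$ and $(\mathrm b_{m-q\gamma})$ are void if the index is not positive. Otherwise they are nonempty Zariski open conditions on finitely many moments of $\nu\in\cN$. So one $\nu\in\cN$ satisfies both.

The pair $(I_q,x^\gamma I_p)$ satisfies \eqref{H}. For this pair and level $m$, the two conditions are exactly hypotheses (ii) and (i) of Proposition \ref{P:two} for $\nu$. Hence there is $\mu$ with $x^\gamma\mu=\nu\in\cN$ and $\det\M_m(\mu)\ne0$.

Let $\mathcal B$ be the Banach space of continuous $q\times p$ weights $\mu$ on $\Delta$ with $x^\gamma\mu\in\cN$. This condition involves finitely many moments, and any finite set of moments can be matched by polynomial weights. So each $\det\M_m$ is a nonzero continuous polynomial function on $\mathcal B$. Its zero set is closed and nowhere dense. By Baire's theorem $\mathcal B$ contains a quasi-definite $\mu$, and Step 1 finishes the proof.
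\end{proof}

\subsection{The Classification}

\begin{Theorem}\label{T:universal}
For regular matrix polynomials $L$ and $R$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item Every quasi-definite $\mu$ has a quasi-definite Geronimus perturbation.
\item For every quasi-definite $\mu$, almost all masses are admissible.
\item Condition \eqref{H} holds.
\end{enumerate}
If they fail, there is a counterexample to {\rm(a)} with continuous weights on any prescribed compact interval of positive length.
\end{Theorem}

\begin{proof}
Corollary \ref{C:dichotomy} shows that (a) and (b) are equivalent. Proposition \ref{P:necessity} shows that (a) implies (c), and gives the last assertion.

Assume (c), and let $\mu$ be quasi-definite. Let $P\in U$ be nonzero with $\Deg(PL)<n-q\delta_R$, and put $j=\Deg P$. By \eqref{eq:Hplus}, every $Q\in V_{j+1}$ has $\Deg(RQ)<n+p\delta_R$. Since $\M_{j+1}(\mu)$ is invertible, $P$ is not orthogonal to $V_{j+1}$. This is hypothesis (i) of Proposition \ref{P:two}, and (ii) follows by transposition. So no $\det\M_n(\check\mu)$ vanishes identically in the masses, and (b) follows.
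\end{proof}

\begin{Corollary}\label{C:right}
For right perturbations $\check\mu R=\mu$, every quasi-definite $\mu$ has admissible masses if and only if
\[
0\le\Deg(RQ)-\Deg Q\le(p+q)\deg\gcd R\qquad\text{for all nonzero }Q\in V.
\]
If $R$ satisfies \eqref{C}, this is the single inequality $\deg\det R\le(p+q)\deg\gcd R$.
\end{Corollary}

\begin{proof}
Take $L=I_q$ in Theorem \ref{T:universal}.
\end{proof}

\begin{Remark}
Every scalar polynomial $R=fI_p$ satisfies the condition. If $p\ge2$, no $R$ in the class \eqref{C} with $M_R>0$ and simple eigenvalues satisfies it. Such an $R$ is repaired by a scalar factor $f$ exactly when $q\deg f\ge M_R$, wherever the zeros of $f$ lie. If $R$ and $L^\top$ both satisfy \eqref{C} and $M_L=M_R$, then \eqref{H} always holds.
\end{Remark}

\section{Positive Systems}

For a particular $\mu$, admissible masses may exist although \eqref{H} fails. In this section $L=I_q$, so that $\mathcal D$ consists of the monic divisors of $r_p$.

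\subsection{Eigenvalues of Small Geometric Multiplicity}

\begin{Theorem}\label{T:positive}
Let $\mu$ and $R$ be real, let $R$ satisfy \eqref{C}, and write $R=r_1R_0$. Assume that:
\begin{enumerate}[\rm(i)]
\item $\dim\ker R_0(t)\le q$ for all $t\in\C$;
\item $g\mu$ is quasi-definite for every real monic divisor $g$ of $r_p/r_1$, including $g=1$.
\end{enumerate}
Then almost all real masses are admissible. Hypothesis {\rm(i)} is automatic if $p\le q+1$.
\end{Theorem}

\begin{proof}
The last assertion holds because $R_0(t)\ne0$ for all $t$. The matrix $R_0$ also satisfies \eqref{C}. If $\nu R_0=\mu$ has a quasi-definite solution $\nu$, then $\check\mu r_1=\nu$ has one by Corollary \ref{C:right}, and this $\check\mu$ solves $\check\mu R=\mu$. In view of Corollary \ref{C:dichotomy}, we may therefore assume $R=R_0$. We must show that $\min_gh_n(g)\ge n$ for each $n$.

We first show that the minimum is attained at a real $g$. Let $\omega$ be a perturbed pairing of largest rank on $U_n\times V_n$, with right kernel $K$. For $B\subset V_n$ let $B^\perp\subset U_n$ be its orthogonal space. From
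\[
\rank\omega|_{A\times B}=\dim A-\dim(A\cap B^\perp),\qquad\dim B^\perp=n-\dim B+\dim(B\cap K),
\]
we obtain
\[
h_\omega(A,B)-\rank\omega=\dim K/(B\cap K)+\dim B^\perp/(A\cap B^\perp).
\]
Put $A_g=U_n\cap gU$ and $B_g=V_n\cap V^g$. By Theorem \ref{T:minmax}, $g$ is a minimizer if and only if $K\subset B_g$ and $B_g^\perp\subset A_g$.

The data are real, so if $g$ is a minimizer then so is $\bar g$. For the real polynomial $f=\lcm(g,\bar g)$ we have $A_f=A_g\cap A_{\bar g}$ and $B_f\supset B_g+B_{\bar g}$. Hence $f$ is a minimizer too.

Now let $g$ be real, of degree $d$. If $n\le qd$, then $A_g=0$ and $h_n(g)\ge n$. Otherwise $A_g=gU_{n-qd}$ has codimension $qd$. Put $n'=(n-M_R)_+$. By \eqref{C}, $V_n\cap RV=RV_{n'}$, and this space is contained in $B_g$. Since $\langle gP,RQ\rangle_{\check\mu}=\langle P,Q\rangle_{g\mu}$, hypothesis (ii) shows that the block $A_g\times B_g$ has rank at least $\min(n-qd,n')$.

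If the rank is at least $n-qd$, then $h_n(g)\ge n$. Otherwise it is at least $n'$. By (i), at most $q$ invariant factors are nonconstant, so
\[
\dim V^g/RV=\sum_a\deg\gcd(r_a,g)\le qd.
\]
Therefore $\dim B_g\le n'+qd$, and $h_n(g)\ge qd+(n-n'-qd)+n'=n$.
\end{proof}

The bound in (i) cannot be raised, for any $\mu$ and any position of the eigenvalue.

\begin{Proposition}\label{P:sharp}
Let $p\ge q+2$, let $\mu$ be real and quasi-definite, and let $t\in\R$. There is a real $R$ satisfying \eqref{C}, with $\gcd R=1$, $\det R=\pm(x-t)^{q+1}$ and $\dim\ker R(t)=q+1$, such that $\M_{q+1}(\check\mu)$ is singular for all masses.
\end{Proposition}

\begin{proof}
Put $r=p-q-1$ and $c_j=\mu_{1,r+j}[1]/\mu_{1,1}[1]$. Define $R$ by
\[
Re_j=e_{q+1+j}\quad(1\le j\le r),\qquad Re_{r+j}=(x-t)e_j+c_je_{q+2}\quad(1\le j\le q+1).
\]
Each monomial has its step-line degree raised by $q+1$, so \eqref{C} holds. We have $R(e_{r+j}-c_je_1)=(x-t)e_j$, from which the stated properties of $R$ follow. For $1\le j\le q+1$,
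\[
\langle(x-t)u_0,e_j\rangle_{\check\mu}=\langle u_0,e_{r+j}-c_je_1\rangle_\mu=0.
\]
Thus the nonzero row $(x-t)u_0\in U_{q+1}$ is orthogonal to $V_{q+1}$.
\end{proof}

Call a real $\mu$ \emph{stable} on an interval $\Delta$ if $g\mu$ is quasi-definite for every real polynomial $g$ with no zeros in $\Delta$. AT systems and Angelesco systems supported in $\Delta$, for which $q=1$, are stable. So are positive definite matrices of measures, for which $p=q$. Indeed, each of these classes consists of quasi-definite systems (see \cite{NS} for the first two) and is preserved by multiplication by a polynomial positive on $\Delta$.

\begin{Corollary}\label{C:stable}
Let $\mu$ be stable on an interval $\Delta\ne\R$. Admissible masses exist for every real $R$ that satisfies \eqref{C} and has no eigenvalue in $\Delta$ if and only if $p\le q+1$.
\end{Corollary}

\begin{proof}
Combine Theorem \ref{T:positive} with Proposition \ref{P:sharp}, taking $t\notin\Delta$.
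\end{proof}

\subsection{Case Study: The Jacobi--Pi\~neiro Weights}

Let $q=1$ and $\mathrm d\mu_a=x^{\alpha_a}(1-x)^\beta\,\mathrm dx$ on $[0,1]$, where $\alpha_a,\beta>-1$ and $\alpha_a-\alpha_{a'}\notin\Z$ for $a\ne a'$. This is an AT system. With two weights, Corollary \ref{C:stable} gives perturbed orthogonality for almost all masses, for every real $R$ in the class \eqref{C} with spectrum outside $[0,1]$.

With three weights both alternatives occur. Consider
\[
R^{(1)}=\begin{bmatrix}0&x&0\\0&0&1-x\\1&0&0\end{bmatrix},\qquad
R^{(2)}=\begin{bmatrix}0&x-t&0\\0&0&x-t\\1&c_1&c_2\end{bmatrix},\qquad
c_j=\frac{\mathrm B(\alpha_{j+1}+1,\beta+1)}{\mathrm B(\alpha_1+1,\beta+1)},
\]
where $\mathrm B$ is the beta function and $t\in\R\setminus[0,1]$.

The matrix $R^{(1)}$ is the example of \cite{MR}. Its eigenvalues $0$ and $1$ are simple. For each divisor $g$ of $x(x-1)$, the system $g\mu$ is a constant multiple of a Jacobi--Pi\~neiro system. By Theorem \ref{T:positive}, the perturbed orthogonality exists for almost every pair of real masses.

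The matrix $R^{(2)}$ satisfies all the hypotheses of \cite{MR}. Its Geronimus perturbations are
\[
\check\mu=\begin{bmatrix}\dfrac{\mu_2-c_1\mu_1}{x-t}+\xi_1\delta_t&\quad\dfrac{\mu_3-c_2\mu_1}{x-t}+\xi_2\delta_t&\quad\mu_1\end{bmatrix},
\]
where $\delta_t$ is the Dirac measure at $t$. By the proof of Proposition \ref{P:sharp}, the second row of $\M_2(\check\mu)$ is $t$ times the first, for all $\xi_1$ and $\xi_2$. So no choice of masses gives perturbed orthogonality.

\section*{Conclusions and Outlook}

The $\tau$-criterion tests a given choice of masses. We have shown that either no choice passes it or almost every choice does, and Theorem \ref{T:minmax} tells which case occurs. For a general $\mu$ this still requires finitely many rank conditions at each level. Under \eqref{H}, and under the hypotheses of Theorem \ref{T:positive}, none of them needs to be checked. In those cases the Christoffel formulas of \cite{MR}, where they apply, hold for almost all masses with no hypothesis on the $\tau$-determinants.

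Two questions are left open. The first is to locate the exceptional masses for specific systems, and in particular to decide when the admissible ones contain an open set. The second is to find the analogue of Theorem \ref{T:universal} for rational perturbations with nontrivial numerators. Theorem \ref{T:minmax} applies to them, but the classification does not.

\end{document}
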